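\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\uu}{\mathbf u}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wo}{\mathring W^{m,2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Higher order equations with rough coefficients]{The Dirichlet problem for higher order elliptic equations with bounded measurable coefficients in Lipschitz domains}
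\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $L^p$ Dirichlet problem for self-adjoint elliptic equations and systems of arbitrary order above an arbitrary Lipschitz graph in $\RR^{n+1}$. The coefficients are bounded, measurable and independent of the vertical variable, and no smallness is assumed. The range is $2<p<2n/(n-2)$, or $2<p<\infty$ if $n\le2$. In the plane we also obtain the weak maximum principle. An explicit fourth order system shows that, in contrast with the second order case, the exponent $p=2$ cannot be included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Elliptic equations of order higher than two are very sensitive to a lack of smoothness. There is no positivity and no harmonic measure, and boundary estimates have to be extracted from integral identities. For $(-\Delta)^m$ such identities go a long way. Mayboroda and Maz'ya \cite{MM} used them to prove that, in every bounded domain of dimension $2\le d\le 2m+1$, solutions with zero boundary data and a smooth compactly supported right-hand side have $[m-\frac d2+\frac12]$ bounded derivatives. Li \cite{Li} has recently shown that in high dimensions such solutions may be unbounded. For boundary data in $L^p$ the natural setting is that of Lipschitz domains. There the Dirichlet problem was solved for $p$ near $2$ in \cite{DKV}, \cite{V90}, \cite{PV}, and the range of $p$ was enlarged by Shen \cite{Sh}. All these results concern constant coefficients.

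For second order equations the coefficients can be as rough as the domain. Jerison and Kenig \cite{JK} solved the $L^2$ Dirichlet problem for real symmetric bounded measurable coefficients that do not depend on the direction transversal to the boundary. This was extended to Hermitian systems in \cite{AAM}, and to real non-symmetric equations, for large $p$, in \cite{HKMP}.

The higher order analogue of the Jerison--Kenig theorem is a basic question of the subject; see the survey \cite{BM16}. For self-adjoint, transversally independent coefficients in a half-space, Barton, Hofmann and Mayboroda \cite{BHM17}, \cite{BHM18} bounded the layer potentials and solved the Neumann problem. The Dirichlet problem has been treated for coefficients of small mean oscillation and data of fractional smoothness \cite{MMS}, and for fourth order operators in composition form \cite{BM13}. To the best of our knowledge, for general operators in this class it has not been solved for any $p$, even in a half-space. The obstacle is that for $m\ge2$ the Neumann data are not controlled by the boundary values of $\nabla^mu$, so the Rellich identity does not close the estimates.

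{\it Here we solve the Dirichlet problem for all such operators in all Lipschitz graph domains. We also show that the expected $L^2$ estimate is false in this class.}

Let $m,n,N\ge1$, write $X=(x,t)\in\RR^n\times\RR$, and let
\[
\Omega=\{(x,t):\,t>\varphi(x)\},\qquad \|\nabla\varphi\|_\infty\le M,\qquad y=t-\varphi(x).
\]
Functions on $\partial\Omega$ are regarded as functions of $x$. For $u$ with values in $\CC^N$, $\nabla^mu$ is the array of all its derivatives of order $m$. Let $A=A(x)$ be a measurable {\it Hermitian} matrix acting on such arrays, and put $\fa(u,v)=\int\la A\nabla^mu,\nabla^mv\ra\,dX$. We assume that, for some $\lambda>0$,
\begin{equation}\label{ell}
\|A\|_\infty\le\Lambda,\qquad \fa(\zeta,\zeta)\ge\lambda\|\nabla^m\zeta\|_2^2\quad\text{for all }\zeta\in C_0^\infty(\RR^{n+1}).
\end{equation}
A {\it solution} in an open set is a function $u\in W^{m,2}_{loc}$ with $\fa(u,\zeta)=0$ for all test functions $\zeta$ in that set. Let $\Wo(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla^m\cdot\|_2$. The {\it variational solution with data $g$} is the solution with $u-g\in\Wo(\Omega)$. We write $[F]_E=(|E|^{-1}\int_E|F|^2)^{1/2}$ and
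\[
\widetilde NF(x)=\sup_{r>0}\,[F]_{W(x,r)},\qquad W(x,r)=\{(x',t'):\,|x'-x|<r,\ r<t'-\varphi(x')<2r\}.
\]
Finally, $W\!A^p$ is the closure in $L^p(\RR^n)$ of the set of arrays $\nabla^{m-1}g|_{\partial\Omega}$, $g\in C_0^\infty(\RR^{n+1})$.

\begin{theorem}\label{t1}
Let $2<p<\infty$ and $(n-2)p<2n$. The variational solution with data $g\in C_0^\infty(\RR^{n+1})$ satisfies
\begin{equation}\label{main}
\|\widetilde N(\nabla^{m-1}u)\|_{L^p(\RR^n)}\le C\,\|\nabla^{m-1}g\|_{L^p(\partial\Omega)},
\end{equation}
where $C$ depends only on $m,n,N,\lambda,\Lambda,M,p$. For every $f\in W\!A^p$ there is a solution $u$ in $\Omega$ such that $\widetilde N(\nabla^{m-1}u)\in L^p$ and
\begin{equation}\label{lim}
\lim_{r\to0}\,[\nabla^{m-1}u-f(x)]_{W(x,r)}=0\quad\text{for a.e. }x.
\end{equation}
It is unique modulo polynomials of degree at most $m-2$, and $\|\widetilde N(\nabla^{m-1}u)\|_p\le C\|f\|_p$.
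\end{theorem}

In dimensions two and three every $p\in(2,\infty)$ is allowed. In the plane one can go further: the weak maximum principle, proved by Agmon \cite{Ag} for smooth coefficients and domains, survives.

\begin{theorem}\label{t2}
If $n=1$, the variational solution with data $g\in C_0^\infty(\RR^2)$ satisfies
$\|\nabla^{m-1}u\|_{L^\infty(\Omega)}\le C\|\nabla^{m-1}g\|_{L^\infty(\partial\Omega)}$.
\end{theorem}

Estimate \eqref{main} holds with $p=2$ when $m=1$, and also for the polyharmonic operator. In the generality of Theorem~\ref{t1}, however, the restriction $p>2$ is necessary.

\begin{theorem}\label{t3}
Let $n=1$, $m=2$, $N=3$ and $\Omega=\RR^2_+$. There is a real symmetric positive definite matrix $A(x)$, constant for $x>0$ and for $x<0$, for which \eqref{main} fails with $p=2$.
\end{theorem}

We do not know whether $p=2$ can fail for a single equation, and we do not discuss the sharpness of the upper bound on $p$.

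Let us describe the method. By duality, one has to understand a solution $w$ with zero boundary data and an interior source. Vertical translations produce a positive measure on $\overline\Omega$ which replaces the boundary term of the Rellich identity (Section~\ref{s2}). Its maximal function lies only in weak $L^1$, and this is where $p=2$ is lost. Next we show that, at all scales except a family satisfying a Carleson condition, the operator is close in the sense of homogenization to one with constant coefficients in a half-space (Sections~\ref{s3} and \ref{s4}). The main new step is Lemma~\ref{key}, which joins these two facts. The distance from $w$ to a finite-dimensional family of model functions contracts from one scale to the next: at good scales by homogenization, and at bad scales by the Rellich inequality. The resulting square function bound controls the Neumann data of $w$.

Several tools are borrowed. Translations replace the Rellich identity in Savar\'e \cite{Sa}. Resolvents of the tangential operator and their Carleson estimates come from the Kato problem \cite{AHMT}, and were applied to the Dirichlet problem in \cite{HKMP}. The compactness argument follows Avellaneda and Lin \cite{AL}, with the test functions of Murat and Tartar \cite{MT}. The regularized distance and the bilinear estimate in Section~\ref{s6} go back to Dahlberg \cite{Da}. The duality with a Poisson problem is in the spirit of \cite{MPT}, and the final good-$\lambda$ argument is that of Shen \cite{Sh}.

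\section{Integral inequalities for vertical translations}\label{s2}

We begin with notation. Constants $C,c$ depend only on $m,n,N,\lambda,\Lambda,M$ and the Lebesgue exponents in use. For a cube $Q\subset\RR^n$ with side $\ell=\ell(Q)$, $kQ$ is the open concentric cube with side $k\ell$, and
\[
Z_k(Q)=\{x\in kQ,\ |y|<k\ell\},\qquad T_k(Q)=Z_k(Q)\cap\overline\Omega,\qquad T(Q)=T_3(Q).
\]
For dyadic $Q$, $\ch_kQ$ is the family of its $2^{kn}$ dyadic subcubes with side $2^{-k}\ell$, and $\avg$ denotes the arithmetic mean over such a family. Our hypotheses are invariant under translations and dilations.

A function $z$ {\it vanishes on the base} of $T_k(Q)$ if its extension by zero belongs to $W^{m,2}(Z_k(Q))$. For such $z$, Hardy's inequality on vertical segments gives
\begin{equation}\label{hardy}
\sum_{j\le m}\|y^{j-m}\nabla^jz\|_{L^2(T_k(Q))}\le C\|\nabla^mz\|_{L^2(T_k(Q))}.
\end{equation}
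Let $\rho(z;T)$ be the least $\rho$ such that $|\fa(z,\zeta)|\le\rho\,|T|^{1/2}\|\nabla^m\zeta\|_2$ for all test functions in the interior of $T$. We use the Caccioppoli inequality (see \cite{Ba}): if $z$ vanishes on the base of $T_4(Q)$, then
\begin{equation}\label{cacc}
[\nabla^mz]_{T_3(Q)}\le C\ell^{-m}[z]_{T_4(Q)}+C\rho(z;T_4(Q)).
\end{equation}
The analogous interior inequality will be used as well.

Let $G\in L^2(\Omega)$ have bounded support. By \eqref{hardy} there is a unique $w\in\Wo(\Omega)$ with
\begin{equation}\label{poisson}
\fa(w,\zeta)=\int\la G,\nabla^{m-1}\zeta\ra\,dX\quad\text{for all }\zeta\in\Wo(\Omega),
\end{equation}
and $\|\nabla^mw\|_2\le C\|yG\|_2$. Given also a measure $\mu$ on $\overline\Omega$, we put
\[
\nn_Q=[\nabla^mw]_{T(Q)},\qquad \ff_Q=[yG]_{T(Q)},\qquad \mm_Q^2=\mu(T(Q))/|Q|.
\]

\begin{lemma}\label{rellich}
{\rm(a)} If $w$ is a solution in $T(Q)$ vanishing on the base, then $\avg_{R\in\ch_kQ}\nn_R^2\le C\nn_Q^2$ for all $k\ge0$.

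{\rm(b)} If $w$ solves \eqref{poisson}, there is a Radon measure $\mu\ge0$ on $\overline\Omega$ such that
\begin{align}
\mu(T_2(Q))&\le C\int|G||\nabla^mw|\,dX+C|Q|(\nn_Q^2+\ff_Q^2)&&\text{for all }Q,\label{mass}\\
\avg_{R\in\ch_kQ}\nn_R^2&\le C\big(2^{-k}\nn_Q^2+\mm_Q^2+2^k\ff_Q^2\big)&&\text{for dyadic }Q\text{ and }k\ge2.\label{obs}
\end{align}
\end{lemma}

\begin{proof}
\step{I} Let $\ell=1$, and in case (a) let $G=0$. Extend $w$ by zero below the graph. Take $\chi\in C_0^\infty(Z_3(Q))$ with $0\le\chi\le1$ and $\chi=1$ on $Z_2(Q)$. Put $z=\chi w$ and $K=[\nabla^m,\chi]w$, so that $\|K\|_{W^{1,2}}\le C\nn_Q$. For $\zeta\in\Wo(\Omega)$,
\begin{gather*}
\fa(z,\zeta)=\int\la G,\nabla^{m-1}(\chi\zeta)\ra+\mathcal C(\zeta),\\
\mathcal C(\zeta)=\int\la AK,\nabla^m\zeta\ra-\int\la A\nabla^mw,[\nabla^m,\chi]\zeta\ra.
\end{gather*}
For $0\le h\le1$ let $z_h(x,t)=z(x,t-h)$; this function belongs to $\Wo(\Omega)$. Since $A$ does not depend on $t$, we have $\frac d{dh}\mathcal C(z_h)=\mathcal C'(z_h)$, where
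\[
\mathcal C'(\zeta)=\int\la A\partial_tK,\nabla^m\zeta\ra+\int\la A\nabla^mw,[\nabla^m,\chi]\partial_t\zeta\ra,\qquad |\mathcal C'(\zeta)|\le C\nn_Q\|\nabla^m\zeta\|_2.
\]
The form $\fa$ is Hermitian and invariant under vertical translations. Hence $D(h):=\fa(z-z_h,z-z_h)$ equals $2\operatorname{Re}\fa(z,z-z_h)$, that is,
\begin{equation}\label{D}
D(h)=2\operatorname{Re}\int\la G,\nabla^{m-1}(\chi(z-z_h))\ra-2\operatorname{Re}\int_0^h\mathcal C'(z_s)\,ds.
\end{equation}
In particular $D(h)\le Ch\,\nn_Q(\nn_Q+\|G\|_2)$. As $z_h=0$ for $y<h$, \eqref{ell} gives
\begin{equation}\label{strip}
\avg_{R\in\ch_kQ}\nn_R^2\le C2^k\int_{T_2(Q)\cap\{y<h\}}|\nabla^mw|^2\le C2^kD(h),\qquad h=3\cdot2^{-k},\ k\ge2.
\end{equation}
This proves (a), the cases $k=0,1$ being trivial.

\step{II} In case (b), $\nabla^m(z-z_h)=\chi\nabla^m(w-w_h)+O(h)$ in $L^2$. So the measures $h^{-1}|\nabla^m(w-w_h)|^2dX$ are locally bounded. Let $\omega$ be their weak limit along a sequence $h\to0$, chosen once for all cubes, and set $\mu=\omega+|G||\nabla^mw|\,dX$. Dividing \eqref{D} by $h$ and passing to the limit, we get
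\[
\lambda\int\chi^2d\omega\le2\operatorname{Re}\int\la G,\nabla^{m-1}(\chi\partial_tz)\ra-2\operatorname{Re}\mathcal C'(z)\le\Lambda\int\chi^2d\omega.
\]
By \eqref{hardy}, the integral containing $G$ is at most $C\int_{T(Q)}|G||\nabla^mw|+C\ff_Q\nn_Q$ in modulus. The left inequality now gives \eqref{mass}, and the two inequalities together give
\[
|\operatorname{Re}\mathcal C'(z)|\le C(\mm_Q^2+\ff_Q\nn_Q).
\]
Return to \eqref{D} and write $\mathcal C'(z_s)=\mathcal C'(z)+\mathcal C'(z_s-z)$. With $D^*=\sup_{s\le h}D(s)$, and using \eqref{hardy} for the first term, we obtain
\[
D^*\le C(\ff_Q+h\nn_Q)\sqrt{D^*}+Ch(\mm_Q^2+\ff_Q\nn_Q).
\]
Thus $D(h)\le C(\ff_Q^2+h\mm_Q^2+h^2\nn_Q^2)$, and \eqref{obs} follows from \eqref{strip}.
\end{proof}

\section{Correctors. Part I: Carleson estimates}\label{s3}

From now on the cubes $Q,R$ are dyadic and the scales $r,s$ are powers of $2$. A family of numbers $\beta_Q\ge0$ is {\it Carleson} if $\sum_{Q\subset Q_0}\beta_Q^2|Q|\le C|Q_0|$ for all $Q_0$. We fix an even function $\theta\ge0$ in $C_0^\infty(\{|x|<1\})$ with integral $1$, and put $\theta_s=s^{-n}\theta(\cdot/s)$.

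The weak oscillation of $F$ on $Q$ is
\[
\osc(F;Q)=\sup_\zeta\Big||Q|^{-1}\int F\zeta\,dx\Big|,
\]
where the supremum is over real $\zeta\in C_0^\infty(9Q)$ with $\int\zeta=0$ and $|\nabla^j\zeta|\le\ell(Q)^{-j}$ for $0\le j\le m$. We have (cf.\ \cite{Wi})
\begin{equation}\label{osc}
\sum_Q\osc(F;Q)^2|Q|\le C\|F\|_2^2.
\end{equation}
Indeed, choose one such $\zeta_Q$ for every $Q$. If $\ell(R)\le\ell(Q)$, then $|\int\zeta_Q\zeta_R|\le C|R|\ell(R)/\ell(Q)$, and the integral vanishes unless $9R$ meets $9Q$. By Schur's test with weights $|Q|^{1/2}$, the Gram matrix of the functions $|Q|^{-1/2}\zeta_Q$ is bounded on $\ell^2$. This gives \eqref{osc}. In particular, $\osc(\nabla\varphi;Q)$ is Carleson.

Functions of $x$ will be regarded as $t$-independent functions on $\RR^{n+1}$. Applying \eqref{ell} to $\phi(x)\zeta(\eps t)$ and letting $\eps\to0$, we see that the form $\int_{\RR^n}\la A\nabla^m\phi,\nabla^m\phi\ra\,dx$ is coercive. For an array $F\in L^2(\RR^n)$ define $\phi_s\in W^{m,2}(\RR^n)$ by
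\[
\int_{\RR^n}\la F+A\nabla^m\phi_s,\nabla^m\zeta\ra\,dx+s^{-2m}\int_{\RR^n}\la\phi_s,\zeta\ra\,dx=0\quad\text{for all }\zeta\in W^{m,2}(\RR^n).
\]
Testing with exponential weights gives the standard off-diagonal estimate (see \cite{AHMT}): if $\ell(Q)=s$, then
\begin{equation}\label{gaff}
\sum_{j\le m}s^{j-m}\|\nabla^j\phi_s\|_{L^2(Q)}\le C\|e^{-c\operatorname{dist}(\cdot,Q)/s}F\|_2.
\end{equation}
So $\phi_s$ is defined for bounded $F$ as well. For a constant array $E$, let $\phi_s^E$ correspond to $F=AE$, and put
\[
\sigma_s^E=A(E+\nabla^m\phi_s^E),\qquad d_s^E=\phi_s^E-\phi^E_{s/2}.
\]
These functions are linear in $E$, and
\begin{equation}\label{corr}
\int\la\sigma_s^E,\nabla^m\zeta\ra=-s^{-2m}\int\la\phi_s^E,\zeta\ra
\end{equation}
for compactly supported $\zeta\in W^{m,2}$. This holds both on $\RR^n$ and on $\RR^{n+1}$, since terms with a derivative in $t$ integrate to zero. Letting $E$ run over a fixed basis, we define
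\[
a_r=\sum_E\sum_{j\le m}r^{j-m}|\nabla^jd_r^E|,\qquad b_s=\sum_{r\le s}\frac rs\,a_r.
\]
By \eqref{gaff}, if $s\le\ell(Q)$ then
\begin{equation}\label{bdd}
\sum_{j\le m}s^{j-m}[\nabla^j\phi_s^E]_Q+[\sigma_s^E]_Q\le C|E|,\qquad [b_s]_Q\le C.
\end{equation}

\begin{lemma}\label{lb}
We have $\sum_{s\le\ell(Q)}\int_Qb_s^2\le C|Q|$. Moreover $\phi^E_s=\sum_{r\le s}d^E_r$ in $W^{m,2}_{loc}$, so that $s^{j-m}|\nabla^j\phi_s^E|\le Cb_s|E|$ for $j<m$.
\end{lemma}

\begin{proof}
Since $b_s^2\le2\sum_{r\le s}(r/s)a_r^2$, it suffices to estimate $a_r$. By \eqref{gaff}, the part of $AE$ outside $3Q$ contributes at most $C|Q|e^{-c\ell(Q)/r}$ to $\int_Qa_r^2$. Now let $F=1_{3Q}AE$, and let $\mathcal L$ be the self-adjoint operator in $L^2(\RR^n)$ associated with the form above. By coercivity, $\int\la F,\nabla^m\zeta\ra=(k,\mathcal L^{1/2}\zeta)$ for some $k$ with $\|k\|_2\le C\|F\|_2$. Thus $\phi_r=-(\mathcal L+r^{-2m})^{-1}\mathcal L^{1/2}k$. If $\nu$ is the spectral measure of $k$, then
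\[
\|\mathcal L^{1/2}d_r\|_2^2+r^{-2m}\|d_r\|_2^2\le C\int\frac{\tau r^{2m}}{(1+\tau r^{2m})^3}\,d\nu(\tau).
\]
The sum over $r$ is at most $C\|k\|_2^2\le C|Q|$, and intermediate derivatives are bounded by interpolation. The same decomposition shows that $\phi_r^E\to0$ in $W^{m,2}(Q)$ as $r\to0$.
\end{proof}

\begin{lemma}\label{lbeta}
The following family is Carleson:
\[
\beta_Q=[b_{\ell(Q)}]_{9Q}+\sum_E\osc(\sigma^E_{\ell(Q)};Q)+\osc(\nabla\varphi;Q).
\]
\end{lemma}

\begin{proof}
Only the middle term remains to be treated. Fix $Q_0$ and basis arrays $E,E'$. Let $Q\subset Q_0$ and $r\le\ell=\ell(Q)$, and let $\zeta$ be as in the definition of $\osc(\cdot\,;Q)$. Since $A$ is Hermitian,
\[
\int\la A\nabla^md_r^E,E'\ra\zeta=\int\la\nabla^md_r^E,\sigma_r^{E'}\ra\zeta-\int\la\sigma_r^E-\sigma_{r/2}^E,\nabla^m\phi_r^{E'}\ra\zeta.
\]
In both integrals on the right, move $\zeta$ inside $\nabla^m$ and apply \eqref{corr}. The commutators are pointwise $O((r/\ell)b_r)$. By \eqref{bdd}, the result is
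\[
\int\gamma_r\zeta+O\Big(\frac r\ell\,|Q|\,[b_r]_{9Q}\Big),\qquad \gamma_r=(1-4^m)r^{-2m}\la\phi^E_{r/2},\phi_r^{E'}\ra,\quad|\gamma_r|\le Cb_r^2.
\]
Replacing $\gamma_r$ by $\theta_r*\gamma_r$ produces an error of the same kind, with $11Q$ in place of $9Q$. For $r>\ell$ let $Q^r$ be the ancestor of $Q$ with side $r$. Then $\int\zeta=0$ gives $|\int(\theta_r*\gamma_r)\zeta|\le C(\ell/r)|Q|[b_r]_{11Q^r}$. Put
\[
B=\la AE,E'\ra+\sum_{r\le\ell(Q_0)}\theta_r*\gamma_r.
\]
Since $\sigma_\ell^E=AE+\sum_{r\le\ell}A\nabla^md_r^E$, we have shown that
\[
\osc(\la\sigma^E_\ell,E'\ra;Q)\le\osc(B;Q)+C\sum_{r\le\ell}\frac r\ell[b_r]_{11Q}+C\sum_{\ell<r\le\ell(Q_0)}\frac\ell r[b_r]_{11Q^r}.
\]
Square, multiply by $|Q|$ and sum over $Q\subset Q_0$. The two sums contribute at most $C|Q_0|$, by Cauchy--Schwarz and Lemma~\ref{lb}. By \eqref{osc}, it remains to check that $\int_{9Q_0}|B|^2\le C|Q_0|$. The numbers $c_R=[b_{\ell(R)}]_{3R}$ are Carleson, and $|\theta_r*\gamma_r|\le C\sum_{\ell(R)=r}c_R^21_R$. For every $Q_1$,
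\[
\int\Big(\sum_{R\subset Q_1}c_R^21_R\Big)^2\le2\sum_{R\subset Q_1}c_R^2\sum_{R'\subset R}c_{R'}^2|R'|\le C|Q_1|.
\]
We apply this to the $9^n$ cubes $Q_1$ of side $\ell(Q_0)$ that make up $9Q_0$.
\end{proof}

\section{Correctors. Part II: the comparison function $\psi$}\label{s4}

Choose $\varkappa\in(0,\frac14]$ so small that $\Phi(x,s)=s+(\theta_{\varkappa s}*\varphi)(x)$ satisfies $\frac12\le\partial_s\Phi\le\frac32$ for all real $s>0$. Define $\delta$ in $\Omega$ by $t=\Phi(x,\delta)$. Then $\frac23y\le\delta\le2y$, $|\nabla\delta|\approx1$, and $|\nabla^j\delta|\le C_j\delta^{1-j}$. Every derivative of $\Phi$ of order at least two is an integral of $\nabla\varphi$ against a smooth kernel with mean zero. Hence, with $\ell=\ell(Q)$,
\begin{equation}\label{delta}
\delta^{j-1}|\nabla^j\delta|\le C_j\beta_Q\quad\text{if }j\ge2,\ x\in7Q,\ \ell/2\le\delta\le2\ell.
\end{equation}
Let $W_Q=\{x\in2Q,\ \ell/2<\delta<2\ell\}\subset T(Q)$. Take a partition of unity $\eta_Q\in C_0^\infty(W_Q)$ in $\Omega$ with $\eta_Q\ge0$, $|\nabla^j\eta_Q|\le C_j\ell^{-j}$ and $\int\eta_Q\approx|W_Q|$. If $W_Q$ meets $W_R$, then $\ell(R)/\ell\in\{\frac12,1,2\}$ and the intersection contains a ball of radius $c\ell$. Put
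\[
\alpha_Q^2=\sum_{R:\,W_R\cap T(Q)\ne\emptyset}\big(\ell(R)/\ell(Q)\big)^{n+1}\beta_R^2.
\]
Then $\beta_Q\le\alpha_Q$. Interchanging the order of summation shows that $\alpha_Q$ is Carleson.

Let $X_Q$ be the point above the center of $Q$ at which $\delta=\ell(Q)$. For $v\in\CC^N$ let $E_Q(v)$ be the array $((\nabla\delta(X_Q))^\gamma v)_{|\gamma|=m}$, and define
\[
\psi^v=\frac{\delta^m}{m!}\,v+\sum_Q\eta_Q\,\phi^{E_Q(v)}_{\eps_0\ell(Q)}.
\]
Here $\eps_0\le\frac12$ is a power of $2$. By \eqref{bdd}, the sum has $L^2$ average at most $C(\eps_0\ell)^m|v|$ on $W_Q$, with $C$ independent of $\eps_0$. We fix $\eps_0$ so small that $[\psi^v]_{W_Q}\ge c\ell^m|v|$. Note that $\psi^v$ is linear in $v$.

\begin{lemma}\label{lpsi}
The function $\psi^v$ vanishes on the base of every $T(Q)$, and
\begin{gather}
c|v|\le[\nabla^m\psi^v]_{T(Q)}\le C|v|,\label{P1}\\
\big[A\nabla^m\psi^v-\sigma_\ell^{E_Q(v)}\big]_{W_Q}\le C\beta_Q|v|,\label{P2}\\
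\rho(\psi^v;T(Q))+\ell^{-m}\big[\psi^v-\delta^mv/m!\big]_{T(Q)}\le C\alpha_Q|v|.\label{P3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{bdd}, $[y^{j-m}\nabla^j\psi^v]_{W_R}\le C|v|$ for all $R$ and $j\le m$. This gives the first assertion and the upper bound in \eqref{P1}. The lower bound follows from \eqref{hardy} and the choice of $\eps_0$.

On $W_Q$ we have $\nabla^m(\delta^mv/m!)=E_Q(v)+O(\beta_Q|v|)$ by \eqref{delta}. Also $|E_R(v)-E_Q(v)|\le C\beta_Q|v|$ when $W_R$ meets $W_Q$. For such $R$ and any $E$, Lemma~\ref{lb} gives
\[
\big|\nabla^m(\phi^E_{\eps_0\ell(R)}-\phi^E_\ell)\big|+\sum_{j<m}\ell^{j-m}\big|\nabla^j\phi^E_{\eps_0\ell(R)}\big|\le Cb_\ell|E|.
\]
Since $\sum\eta_R=1$, these bounds and \eqref{bdd} prove \eqref{P2}. They also prove the bound on the second term in \eqref{P3}. Finally, for a test function $\zeta$ in $T(Q)$, \eqref{P2} and \eqref{corr} give
\[
|\fa(\psi^v,\eta_R\zeta)|\le C\beta_R|v|\,|W_R|^{1/2}\sum_{j\le m}\|y^{j-m}\nabla^j\zeta\|_{L^2(W_R)}.
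\]
Sum over $R$, and use Cauchy--Schwarz and \eqref{hardy}.
\end{proof}

We define the {\it excess} of a function $z$ by
\[
e_Q(z)=\min_{v\in\CC^N}[\nabla^m(z-\psi^v)]_{T(Q)}.
\]

\begin{lemma}\label{improve}
There is $C_0$ with the following property. For every $k\ge3$ there is $\eps_k>0$ such that, if $\alpha_Q\le\eps_k$ and $z$ vanishes on the base of $T(Q)$, then
\[
e_R(z)\le C_02^{-k}\big([\nabla^mz]_{T(Q)}+\eps_k^{-1}\rho(z;T(Q))\big)\quad\text{for all }R\in\ch_kQ.
\]
\end{lemma}

\begin{proof}
Suppose that this fails for some $k$. After normalization we obtain a unit cube $Q$, a cube $R\in\ch_kQ$, and sequences $A_i,\varphi_i,z_i$ with $\varphi_i(0)=0$ such that
\[
\alpha_Q^{(i)}\to0,\qquad[\nabla^mz_i]_{T(Q)}\le1,\qquad\rho(z_i;T(Q))\to0,\qquad e_R(z_i)>C_02^{-k}.
\]
Here the boxes and all other objects are formed with $A_i$ and $\varphi_i$. We pass to subsequences without comment.

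\step{I} The $\varphi_i$ converge locally uniformly to some $\varphi$, which is affine in $9Q$ because $\osc(\nabla\varphi_i;Q)\to0$. Let $Z=Z_{5/2}(Q)$ be formed with $\varphi$. The functions $z_i$, extended by zero, converge weakly in $W^{m,2}(Z)$ to a function $z$ which vanishes below the graph of $\varphi$.

Let $\phi_i^E$ and $\sigma_i^E$ be the correctors and fluxes of $A_i$ at scale $1$. Since $\beta_Q^{(i)}\to0$, we have $\phi_i^E\to0$ strongly in $W^{m-1,2}(9Q)$ and weakly in $W^{m,2}(9Q)$. Also $\sigma_i^E\rightharpoonup\bar AE$ in $L^2(9Q)$, where $\bar A$ is a {\it constant} matrix with $|\bar A|\le C$.

\step{II} If $h_i\rightharpoonup h$ in $W^{m,2}(Z)$ and $\zeta\in C_0^\infty(Z)$ is scalar, then
\begin{equation}\label{divcurl}
\int\zeta\,\la\nabla^mh_i,\sigma_i^E\ra\longrightarrow\int\zeta\,\la\nabla^mh,\bar AE\ra.
\end{equation}
Indeed, write $\zeta\nabla^mh_i=\nabla^m(\zeta h_i)-[\nabla^m,\zeta]h_i$. The commutator converges strongly in $L^2$. By \eqref{corr}, the first term contributes a quantity tending to $0=\int\la\nabla^m(\zeta h),\bar AE\ra$.

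For $\xi\in C_0^\infty(Z;\CC^N)$ expand $\nabla^m\xi=\sum_E\xi_EE$ in the basis, and put $\xi_i=\xi+\sum_E\xi_E\phi_i^E$. Then $\xi_i\rightharpoonup\xi$ in $W^{m,2}$, and $A_i\nabla^m\xi_i-\sum_E\xi_E\sigma_i^E\to0$ in $L^2$. By \eqref{divcurl},
\[
\fa_i(h_i,\xi_i)\longrightarrow\int\la\nabla^mh,\bar A\nabla^m\xi\ra.
\]
Taking $h_i=\xi_i$, we find that the limit form is coercive with constant $\lambda$. Taking $h_i=z_i$, and $\xi$ supported above the graph of $\varphi$, we find that $z$ solves the corresponding constant coefficient system there.

\step{III} By regularity for the Dirichlet problem at a flat boundary \cite{ADN}, the $C^{m+1}$ norm of $z$ on $T_2(Q)$ is at most $C$. Hence there is $v$ with $|v|\le C$ such that
\[
|z-y^mv/m!|\le C2^{-k(m+1)}\quad\text{on }T_4(R).
\]
As $\varphi$ is affine and $\theta$ is even, $\delta_i\to y$ there. By \eqref{P3}, $\psi_i^v\to y^mv/m!$ in $L^2$, and $\rho(z_i-\psi_i^v;T_4(R))\to0$. Now \eqref{cacc}, applied to $z_i-\psi_i^v$, gives $\limsup e_R(z_i)\le C2^{-k}$ with $C$ independent of $k$. This is a contradiction if $C_0>C$.
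\end{proof}

\section{Estimates for solutions with zero boundary data}\label{s5}

In this section $w$ solves \eqref{poisson}, $\mu$ is the measure from Lemma~\ref{rellich}, and $e_Q=e_Q(w)$. Let $v_Q$ be the minimizing vector in the definition of $e_Q$. By \eqref{P1},
\begin{equation}\label{triv}
e_Q\le\nn_Q\le e_Q+C|v_Q|,\qquad|v_Q|\le C\nn_Q.
\end{equation}

\begin{lemma}\label{key}
For every $Q$ and every $k\ge3$,
\begin{gather}
\nn_Q\le C(e_Q+\mm_Q+\ff_Q),\label{K1}\\
\avg_{R\in\ch_kQ}e_R^2\le C2^{-k}e_Q^2+C_k(\alpha_Q^2\mm_Q^2+\ff_Q^2),\label{K2}
\end{gather}
where $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
Put $z=w-\psi^{v_Q}$. For $R\in\ch_jQ$, \eqref{P1} gives $|v_Q|\le C(\nn_R+[\nabla^mz]_{T(R)})$. Square, average over $R$ and use \eqref{obs}:
\[
|v_Q|^2\le C\big(2^{-j}\nn_Q^2+\mm_Q^2+2^j\ff_Q^2+2^je_Q^2\big).
\]
For a fixed large $j$, this and \eqref{triv} give \eqref{K1}.

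Suppose that $\alpha_Q\le\eps_k$. By \eqref{hardy}, \eqref{P3}, \eqref{triv} and \eqref{K1},
\[
\rho(z;T(Q))\le C(\ff_Q+\alpha_Q\nn_Q)\le C(\eps_ke_Q+\alpha_Q\mm_Q+\ff_Q).
\]
Since $e_R=e_R(z)$, Lemma~\ref{improve} gives $e_R\le C2^{-k}e_Q+C_k(\alpha_Q\mm_Q+\ff_Q)$ for every $R\in\ch_kQ$.

Suppose now that $\alpha_Q>\eps_k$. Then $e_R\le\nn_R$, \eqref{obs} and \eqref{K1} give
\[
\avg_{R\in\ch_kQ}e_R^2\le C(2^{-k}e_Q^2+\mm_Q^2+2^k\ff_Q^2),
\]
and $\mm_Q\le\eps_k^{-1}\alpha_Q\mm_Q$. So \eqref{K2} holds in both cases.
\end{proof}

For a family $c_Q\ge0$ indexed by subcubes of a fixed cube, put
\[
\cS(c)=\Big(\sum c_Q^21_Q\Big)^{1/2},\qquad c^*=\sup c_Q1_Q.
\]

\begin{lemma}\label{sum}
Let $1<q<2$.

{\rm(a)} If $\bar c_Q^{\,2}=\avg_{R\in\ch_kQ}c_R^2$, then $\|(\sum_Q\sum_{R\in\ch_kQ}c_R^21_R)^{1/2}\|_q\le C\|\cS(\bar c)\|_q$, with $C$ independent of $k$.

{\rm(b)} If $\gamma_Q$ is Carleson, then $\|\cS(\gamma c)\|_q\le C\|c^*\|_q$.
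\end{lemma}

\begin{proof}
Each assertion has the form $\|F_1\|_q\le C\|F_2\|_q$. It suffices to show that
\[
\int_{\{F_2\le\tau\}}F_1^2\le C\int\min(F_2,\tau)^2\quad\text{for all }\tau>0.
\]
Indeed, then $|\{F_1>\tau\}|\le|\{F_2>\tau\}|+C\tau^{-2}\int\min(F_2,\tau)^2$, and we integrate against $\tau^{q-1}d\tau$. In (a), the left-hand side is at most the sum of $\bar c_Q^{\,2}|Q|$ over those $Q$ with $\sum_{Q'\supset Q}\bar c_{Q'}^{\,2}\le\tau^2$, and this sum is at most $\int\min(F_2,\tau)^2$. In (b), it is at most the sum of $\gamma_Q^2c_Q^2|Q|$ over those $Q$ with $c_Q\le\tau$, and Carleson's embedding lemma applies.
\end{proof}

\begin{proposition}\label{pw}
Let $1<q<2$ and $\ell(Q_0)=1$. Suppose that $G$ is a finite sum
\begin{equation}\label{G}
G=\sum_{Q\subset Q_0}\frac{g_Q}{\ell(Q)}\,G_Q,\qquad g_Q\ge0,\quad\Big\|\sum g_Q1_Q\Big\|_{q'}\le1,
\end{equation}
where $G_Q$ is supported in $T(Q)$ and $[G_Q]_{T(Q)}\le1$. Then $\|\nabla^mw\|_2\le C$. Moreover, for every $Q_1$ of side $16$, the families $e_Q$ and $\nn_Q$, $Q\subset Q_1$, satisfy
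\[
\|\cS(e)\|_q+\|\nn^*\|_q\le C.
\]
\end{proposition}

\begin{proof}
Put $B_r^2=\sum_{\ell(Q)=r}g_Q^2|Q|$. Since $q'>2$, we have $\sum_rB_r^2\le\|\sum g_Q1_Q\|_2^2\le1$. The terms of $G$ with $\ell(Q)=r$ are supported in $\{y<3r\}$, and their sum has $L^2$ norm at most $Cr^{-1/2}B_r$. Hence
\[
\|y^{1/2}G\|_{L^2(s<y<2s)}\le C\sum_{r>s/3}(s/r)^{1/2}B_r,
\]
and Young's inequality gives $\int y|G|^2\le C$. It follows that $\|\nabla^mw\|_2\le C\|yG\|_2\le C$ and
\[
\|\cS(\ff)\|_q^2\le C\sum_{Q\subset Q_1}\ff_Q^2|Q|\le C\int y|G|^2\le C.
\]

Let $I=\int|G||\nabla^mw|$, which is finite. By \eqref{mass} for the cube $2Q_1$, $\mu(T(Q_1))\le C(1+I)$. The function $(\mm^*)^2$ is dominated by the Hardy--Littlewood maximal function of the vertical projection of $\mu|_{T(Q_1)}$. As $q/2<1$, the weak type $(1,1)$ inequality gives $\|\mm^*\|_q^2\le C(1+I)$.

Restrict the family $e_Q$ to finitely many generations. In the first $k$ of them, $e_Q\le\nn_Q\le C_k$. For the others we use \eqref{K2} and both parts of Lemma~\ref{sum}, which gives
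\[
\|\cS(e)\|_q\le C2^{-k/2}\|\cS(e)\|_q+C_k\big(1+\|\mm^*\|_q+\|\cS(\ff)\|_q\big).
\]
Fix $k$ so large that the first term on the right can be absorbed, and then remove the restriction. Together with \eqref{K1} this yields
\[
\|\cS(e)\|_q+\|\nn^*\|_q\le C(1+I)^{1/2}.
\]
Take first $Q_1\supset Q_0$. By \eqref{G}, $I\le C\sum g_Q\nn_Q|Q|\le C\|\nn^*\|_q\le C(1+I)^{1/2}$. Thus $I\le C$, and the claim follows for every $Q_1$.
\end{proof}

\section{Local estimate for the Dirichlet problem}\label{s6}

We extend boundary data by means of the following known result for the polyharmonic equation. The nontangential estimate is from \cite{V90}, \cite{PV}, and the area integral estimate is from \cite{DKPV}.

\smallskip
{\it Let $D\subset\RR^{n+1}$ be a bounded Lipschitz domain with connected boundary. There is $p_0>2$ such that, if $2\le p<p_0$, $g\in C^\infty(\RR^{n+1})$, $\Delta^mH=0$ in $D$ and $H-g\in\Wo(D)$, then
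\begin{equation}\label{PV}
\|N(\nabla^{m-1}H)\|_{L^p(\partial D)}+\|S(\nabla^{m-1}H)\|_{L^p(\partial D)}\le C\|\nabla^{m-1}g\|_{L^p(\partial D)}.
\end{equation}
Here $N(F)$ is the nontangential maximal function, and $S(F)(P)^2$ is the integral of $|\nabla F(X)|^2|X-P|^{1-n}$ over the nontangential approach region at $P$. The constants $p_0$ and $C$ depend only on $m$, $n$ and the Lipschitz character of $D$, and $C$ also on $p$ and the aperture.}

\smallskip
We apply this when $D$ is the interior of $T_{20}(Q_0)$, $\ell(Q_0)=1$. Fix $p_1\in(2,p_0)$ with $(n-1)p_1<2n$, and let $q=p_1'$. For a function $u$ put
\[
\uu_Q(u)=[\nabla^{m-1}u]_{T(Q)},\qquad\cN_{Q_0}(u)=\sup_{Q\subset Q_0}\uu_Q(u)1_Q.
\]

\begin{proposition}\label{ploc}
Let $g\in W^{m,2}(\RR^{n+1})$ have compact support in $Z_5(Q_0)$, let $f=\nabla^{m-1}g|_{\partial\Omega}$, and let $u$ be the variational solution with data $g$. Then
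\[
|Q_0|^{-1/q}\|\cN_{Q_0}(u)\|_q\le C|Q_0|^{-1/p_1}\|f\|_{p_1}.
\]
\end{proposition}

\begin{proof}
\step{I, duality} We may assume that $\ell(Q_0)=1$. Since the trace maps $W^{1,2}$ continuously into $L^{p_1}_{loc}$, we may also assume that $g$ is smooth and that $\|f\|_{p_1}\le1$. It suffices to show that
\begin{equation}\label{goal}
\Big|\int\la G,\nabla^{m-1}u\ra\Big|\le C\quad\text{for all }G\text{ as in \eqref{G}}.
\end{equation}
Indeed, for a finite family of cubes we can write $\|\max\uu_Q1_Q\|_q=\sum\uu_Q\int_{F_Q}b$, with disjoint sets $F_Q\subset Q$ and a function $b\ge0$, $\|b\|_{q'}=1$. Take $G_Q=\uu_Q^{-1}1_{T(Q)}\nabla^{m-1}u$ and $g_Q=|Q|^{-1}\int_{F_Q}b$. Then $\|\sum g_Q1_Q\|_{q'}\le C$, by duality and the dyadic maximal theorem in $L^q$.

Let $w$ solve \eqref{poisson}, and let $H$ be the polyharmonic function in $D$ with data $g$. Take $\chi\in C_0^\infty(Z_7(Q_0))$ equal to $1$ on $Z_5(Q_0)$. Then $u-\chi H\in\Wo(\Omega)$ and $\fa(w,u)=0$. Therefore
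\[
\int\la G,\nabla^{m-1}u\ra=\int\la G,\nabla^{m-1}H\ra-\fa(w,\chi H).
\]
For $Q\subset Q_0$, $\uu_Q(H)^2$ is at most $C$ times the mean of $N(\nabla^{m-1}H)^2$ over $3Q$. So the first integral on the right is bounded, by \eqref{G}, \eqref{PV} and the maximal theorem. Next, \eqref{PV} and integration from the top of $D$ give $\|H\|_{W^{m-1,2}(D)}\le C$. Hence, with $\sigma=A\nabla^mw$,
\[
\fa(w,\chi H)=\int\la\sigma,\chi\nabla^mH\ra+O(1).
\]

Below we only use cubes $Q$ for which $W_Q$ meets $\supp\chi$. They lie in boundedly many cubes of side $16$. Put
\[
\kappa_Q=e_Q+(\beta_Q+\ell(Q))\nn_Q,\qquad s_Q=\sup_{W_Q\cap\supp\chi}\ \sum_{j\le m}\ell(Q)^{j+1}|\nabla^{m+j}H|.
\]
Proposition~\ref{pw} and Lemma~\ref{sum}(b) give $\|\cS(\kappa)\|_q\le C$. Interior estimates for $H$ and the area integral bound in \eqref{PV} give $\|\cS(s)\|_{p_1}\le C$. Thus $\sum\kappa_Qs_Q|Q|\le C$, and it remains to prove that
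\begin{equation}\label{bil}
\Big|\int\la\sigma,\chi\nabla^mH\ra\Big|\le C\sum_Q\kappa_Qs_Q|Q|.
\end{equation}

\step{II, smoothing of the flux} Let $\bar\sigma_Q=\int\eta_Q\sigma/\int\eta_Q$. If $\zeta\in C_0^\infty(W_Q)$ is real and $|\nabla^j\zeta|\le\ell^{-j}$ for $j\le m$, then
\begin{equation}\label{weak}
\Big|\int(\sigma-\bar\sigma_Q)\zeta\Big|\le C\kappa_Q|W_Q|.
\end{equation}
To see this, subtract a multiple of $\eta_Q$ from $\zeta$, so that $\int\zeta=0$. By \eqref{P2} and \eqref{triv}, $\sigma$ can be replaced on $W_Q$ by the $t$-independent function $\sigma_\ell^{E_Q(v_Q)}$, with an admissible error. The function $\ell^{-1}\int\zeta\,dt$ is, up to a bounded factor, one of those in the definition of $\osc(\cdot\,;Q)$. This proves \eqref{weak}.

Taking $\zeta$ supported in $W_Q\cap W_R$, we get $|\bar\sigma_Q-\bar\sigma_R|\le C(\kappa_Q+\kappa_R)$ whenever these sets meet. Hence $V=\sum\eta_Q\bar\sigma_Q$ satisfies, on $\supp\chi$,
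\begin{equation}\label{V}
|V|\le C\sum_Q\nn_Q1_{W_Q},\qquad\delta^j|\nabla^jV|\le C_j\sum_Q\kappa_Q1_{W_Q}\quad(j\ge1).
\end{equation}
Also $\delta^j\nabla^jV\in L^2(\Omega)$ for all $j\ge0$, because $\sigma\in L^2$. Applying \eqref{weak} to the components of $\eta_Q\chi\nabla^mH$ and summing over $Q$, we obtain \eqref{bil} with $\sigma-V$ in place of $\sigma$.

\step{III, the smooth part} Put
\[
\Psi=\frac{\delta^{2m}\chi V}{(2m)!\,|\nabla\delta|^{2m}}.
\]
Then $\Delta^m\Psi=\chi V+\mathcal R$, where every term of $\mathcal R$ contains a derivative of $V$, a derivative of $\chi$, or a derivative of $\delta$ of order at least two. By \eqref{delta} and \eqref{V}, $|\mathcal R|\le C\sum_Q\kappa_Q1_{W_Q}$.

The function $\nabla^mH$ is polyharmonic and belongs to $L^2(D)$, while $\delta^{j-2m}\nabla^j\Psi\in L^2$ for $j\le2m$. Cutting $\Psi$ off near $\partial\Omega$ and passing to the limit, we obtain $\int\la\Delta^m\Psi,\nabla^mH\ra=0$. Hence
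\[
\Big|\int\la V,\chi\nabla^mH\ra\Big|=\Big|\int\la\mathcal R,\nabla^mH\ra\Big|\le C\sum_Q\kappa_Qs_Q|Q|.
\]
This proves \eqref{bil}, and with it \eqref{goal}.
\end{proof}

\section{Estimates for solutions of the Dirichlet problem}\label{s7}

\begin{proposition}\label{pglob}
Let $p$ be as in Theorem~\ref{t1}. Let $u$ be a solution in $\Omega$ that belongs to $W^{m,2}$ on bounded subsets of $\Omega$, and let $f=\nabla^{m-1}u|_{\partial\Omega}$. Then for every $Q_0$
\begin{equation}\label{glob}
\|\cN_{Q_0}(u)\|_p^p\le C\|f\|_p^p+C\,\uu_{Q_0}(u)^p|Q_0|.
\end{equation}
\end{proposition}

\begin{proof}
Choose $p_1<p$ as in Section~\ref{s6}, and $p_2>p$ with $(n-2)p_2<2n$. Let $\mathcal Mf$ be the Hardy--Littlewood maximal function of $|f|^{p_1}$, raised to the power $1/p_1$.

\step{I} Fix $Q$, and extend $u$ across $\partial\Omega$. Choose a polynomial $P$ of degree at most $m-2$ such that the traces of $\nabla^j(u-P)$, $j\le m-2$, have mean zero on $5Q$; if $m=1$, take $P=0$. Let $\chi\in C_0^\infty(Z_5(Q))$ be a standard cutoff equal to $1$ on $Z_3(Q)$. Let $u^Q$ be the variational solution with data $\chi(u-P)$. The Poincar\'e inequality for the traces on $5Q$ and Proposition~\ref{ploc} give
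\begin{equation}\label{near}
\uu_Q(u^Q)\le|Q|^{-1/q}\|\cN_Q(u^Q)\|_q\le C\inf_Q\mathcal Mf.
\end{equation}
The function $z=u-P-u^Q$ is a solution vanishing on the base of $T(Q)$. By \eqref{cacc}, $[\nabla^mz]_{T(Q')}\le C\ell(Q)^{-1}\uu_Q(z)$ for each $Q'\in\ch_1Q$. By \eqref{hardy}, $\uu_R(z)\le C\ell(R)[\nabla^mz]_{T(R)}$. So Lemma~\ref{rellich}(a) gives
\begin{equation}\label{far}
\avg_{R\in\ch_jQ}\uu_R(z)^2\le C4^{-j}\uu_Q(z)^2,\qquad j\ge0.
\end{equation}
Consequently $\sum_{R\in\ch_jQ}\uu_R(z)^{p_2}|R|\le C2^{j((n-2)p_2/2-n)}\uu_Q(z)^{p_2}|Q|$. The exponent of $2$ is negative. Summing over $j$, we get
\begin{equation}\label{far2}
|Q|^{-1/p_2}\|\cN_Q(z)\|_{p_2}\le C\uu_Q(z)\le C\uu_Q(u)+C\inf_Q\mathcal Mf.
\end{equation}

\step{II} Write $\cN=\cN_{Q_0}(u)$, and let $\tau\ge\uu_{Q_0}(u)$. The set $\{\cN>\tau\}$ is the disjoint union of the maximal cubes $Q\subset Q_0$ with $\uu_Q(u)>\tau$. Comparison with the parent shows that $\uu_Q(u)\le C\tau$ for each of them. On such a cube, $\cN\le\cN_Q(u^Q)+\cN_Q(z)$. For $K\ge1\ge\gamma>0$, \eqref{near} and \eqref{far2} therefore give
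\[
|\{\cN>K\tau,\ \mathcal Mf\le\gamma\tau\}|\le C(K^{-p_2}+\gamma^q)\,|\{\cN>\tau\}|.
\]
Choose $K$ and then $\gamma$ so that $CK^p(K^{-p_2}+\gamma^q)\le\frac12$. Integrate against $\tau^{p-1}d\tau$ up to a finite level, absorb the term containing $\cN$, and let the level tend to infinity. Since $\|\mathcal Mf\|_p\le C\|f\|_p$, this proves \eqref{glob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
\step{I, the estimate} Let $g\in C_0^\infty(\RR^{n+1})$, and let $Q_0$ be one of the $2^n$ dyadic cubes of a given large side that have a vertex at the origin. Proposition~\ref{ploc}, with $p_1<p$, gives
\begin{equation}\label{decay}
\uu_{Q_0}(u)\le C|Q_0|^{-1/p_1}\|f\|_{p_1}.
\end{equation}
So the last term in \eqref{glob} tends to zero as the side tends to infinity. Every dyadic cube is eventually contained in one of these $Q_0$, and $\widetilde N(\nabla^{m-1}u)\le C\sup_Q\uu_Q(u)1_Q$. This proves \eqref{main}.

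\step{II, existence} For such $g$, \eqref{hardy} gives
\[
\sum_{\ell(Q)\le1}\uu_Q(u-g)^2|Q|\le C\|\nabla^m(u-g)\|_2^2<\infty,
\]
which implies \eqref{lim}. Given $f\in W\!A^p$, choose smooth data $g_i$ whose arrays $f_i$ tend to $f$ in $L^p$. By \eqref{main} and the interior Caccioppoli inequality, the solutions $u_i$, corrected by polynomials of degree at most $m-2$, converge in $W^{m,2}_{loc}(\Omega)$ to a solution $u$. Moreover $\|\widetilde N(\nabla^{m-1}(u-u_i))\|_p\le C\|f-f_i\|_p$. The upper limit in \eqref{lim} is at most $\widetilde N(\nabla^{m-1}(u-u_i))+|f-f_i|$, so it vanishes almost everywhere.

\step{III, uniqueness} Let $u$ be a solution, $U=\nabla^{m-1}u$, and suppose that $\widetilde NU\in L^p$ and that \eqref{lim} holds with $f=0$. For $h>0$, the function $u^h(x,t)=u(x,t+h)$ satisfies the hypotheses of Proposition~\ref{pglob}, with boundary array $f^h(x)=U(x,\varphi(x)+h)$.

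Since $A$ does not depend on $t$, $\partial_tu$ is a solution too. The interior Caccioppoli inequality therefore bounds $h\nabla U$ and $h^2\partial_t\nabla U$ in $L^2$ near the surface $y=h$ in terms of $U$. So the restriction of $U$ to that surface is locally in $W^{1,2}(\RR^n)$, and Sobolev's inequality gives
\begin{equation}\label{slice}
h^{-n/p}\|f^h\|_{L^p(\{|x'-x|<ch\})}\le C[U]_{W(x,2h/3)}.
\end{equation}
Raise this to the power $p$ and integrate in $x$. By dominated convergence, $\|f^h\|_p\to0$ as $h\to0$.

For $\ell(Q_0)>h$, $\uu_{Q_0}(u^h)^2$ is at most $C$ times the mean of $(\widetilde NU)^2$ over $CQ_0$. Since $\widetilde NU\in L^p$ and $p>2$, it follows that $\uu_{Q_0}(u^h)^p|Q_0|\to0$ as $\ell(Q_0)\to\infty$. Hence \eqref{glob} gives $\|\widetilde N(\nabla^{m-1}u^h)\|_p\le C\|f^h\|_p\to0$. Thus $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
For $n=1$, \eqref{near} and \eqref{far} give
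\[
\uu_R(u)\le C2^{-j/2}\uu_Q(u)+C_j\|f\|_\infty,\qquad R\in\ch_jQ.
\]
Fix $j$ with $C2^{-j/2}\le\frac12$, and iterate along the ancestors of a given cube. By \eqref{decay} we obtain $\uu_R(u)\le C\|f\|_\infty$ for all $R$. For $n=1$, \eqref{slice} holds with $p=\infty$, and it turns this into the pointwise bound.
\end{proof}

\section{Sharpness: the case $p=2$}\label{s8}

\begin{proof}[Proof of Theorem~\ref{t3}]
We construct a solution in $\RR^2_+$ with zero Dirichlet data which is homogeneous of degree $3/2$. All functions in this section are real.

\step{I, a solution in a quadrant} Put $D_k=(-\partial_x)^k\partial_t^{2-k}$ for $k=0,1,2$. Let $(a_{jk})_{j,k=0}^2$ be a constant symmetric positive definite block matrix, and let
\begin{gather*}
\fa_+(u,\zeta)=\int_{x>0}\sum_{j,k}\la a_{jk}D_ku,D_j\zeta\ra,\\
p_j(\xi)=\sum_ka_{jk}\xi^k,\qquad P(\xi)=\sum_j\xi^jp_j(\xi).
\end{gather*}
Fix a vector $\mathbf c\ne0$ and put $F(\xi)=P(\xi)^{-1}\mathbf c=O((1+\xi)^{-4})$ for $\xi>0$. For $x>0$ define
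\[
\mathcal I[\Phi](x,t)=\int_0^\infty(t-\xi x)_+^{3/2}\Phi(\xi)\,d\xi,\qquad v=\mathcal I[\xi^{1/2}F].
\]
Then $v=0$ for $t\le0$, and $|\nabla^2v|\le C|X|^{-1/2}$. Since $-\partial_x\mathcal I[\Phi]=\partial_t\mathcal I[\xi\Phi]$, the stresses $\sigma_j=\sum_ka_{jk}D_kv$ equal $\partial_t^2\mathcal I[\xi^{1/2}p_jF]$. Hence, as distributions in $\{x>0\}$,
\begin{equation}\label{source}
\sum_jD_j\sigma_j=\partial_t^4\mathcal I[\xi^{1/2}\mathbf c]=\tfrac{3\pi}8\,x^{-3/2}\delta_0(t)\,\mathbf c,
\end{equation}
where $\delta_0$ is the Dirac mass. Introduce the following integrals over $(0,\infty)$:
\[
Y_0=\int\xi^{1/2}F,\qquad Y_1=\int\xi^{3/2}F,\qquad\mathbf M=\int\xi^{1/2}p_2F,\qquad\mathbf S=\int\xi^{-1/2}p_0F.
\]
At $x=0$, $t>0$, we have $v=t^{3/2}Y_0$, $\partial_xv=-\frac32t^{1/2}Y_1$ and $\sigma_2=\frac34t^{-1/2}\mathbf M$. Next,
\[
\partial_x\sigma_2-\partial_t\sigma_1=\partial_t^3\mathcal I[\xi^{-1/2}(p_0F-\mathbf c)],
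\]
and $\mathcal I[\xi^{-1/2}]$ is a multiple of $t^2x^{-1/2}$ for $t>0$. So this expression tends to $-\frac38t^{-3/2}\mathbf S$ as $x\to0$. Integration by parts now gives, for $\zeta\in C_0^\infty(\{t>0\})$,
\begin{equation}\label{green}
\fa_+(v,\zeta)=-\int_0^\infty\Big(\tfrac34t^{-1/2}\la\mathbf M,\partial_x\zeta(0,t)\ra+\tfrac38t^{-3/2}\la\mathbf S,\zeta(0,t)\ra\Big)dt.
\end{equation}

We claim that
\begin{equation}\label{ident}
\la\mathbf S,Y_0\ra=\la\mathbf M,Y_1\ra.
\end{equation}
The kernel $k(\xi,\xi')=\sum_j\xi'^j\la p_j(\xi)F(\xi),F(\xi')\ra$ is symmetric. Eliminating $p_1F$ by means of $PF=\mathbf c$, we find
\[
\frac{k(\xi,\xi')}{\xi-\xi'}=\frac{\xi'\la\mathbf c,F(\xi')\ra}{\xi(\xi-\xi')}+\frac1\xi\la p_0(\xi)F(\xi),F(\xi')\ra-\xi'\la p_2(\xi)F(\xi),F(\xi')\ra.
\]
Multiply by $(\xi\xi')^{1/2}$ and integrate over $\{|\log(\xi/\xi')|>\eps\}$. The left-hand side gives zero by antisymmetry. So does the first term on the right, by the substitution $\xi\mapsto\xi'^2/\xi$. Letting $\eps\to0$, we obtain \eqref{ident}.

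\step{II, choice of the coefficients} We first find a $2\times2$ example with $\la\mathbf M,Y_1\ra<0$. For small $\eps>0$ let $B(\xi)=B_0+B_1\xi+B_2\xi^2$ be given by
\[
B(\xi)^T=\begin{pmatrix}(1+\xi)^2&0\\-\xi&(\xi+\eps)^2\end{pmatrix},\qquad\text{and let}\quad\mathbf c=\begin{pmatrix}1\\-\sqrt\eps/2\end{pmatrix}.
\]
Take $a_{jk}=B_j^TB_k$. This block matrix is only semidefinite, but $P=B^TB\ge c_\eps(1+\xi^4)$ on $[0,\infty)$, so the four integrals are defined. Since $p_2F=B^{-T}\mathbf c$,
\[
\mathbf M=\int\xi^{1/2}B^{-T}\mathbf c\,d\xi,\qquad\la\mathbf M,Y_1\ra=\int\xi^{3/2}\la B^{-T}\mathbf M,B^{-T}\mathbf c\ra\,d\xi.
\]
Put $\vartheta=\xi/(1+\xi)^2$. For any vector $(h_1,h_2)$,
\[
B^{-T}(h_1,h_2)=\Big(\frac{h_1}{(1+\xi)^2},\ \frac{h_1\vartheta+h_2}{(\xi+\eps)^2}\Big).
\]
We have $\int\xi^{1/2}(\xi+\eps)^{-2}d\xi=\pi/(2\sqrt\eps)$, and $\int\xi^{1/2}\vartheta\,(\xi+\eps)^{-2}d\xi\to\pi/2$ as $\eps\to0$. Hence $\mathbf M=(\pi/2,\ \pi/4+o(1))$, and
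\[
\la\mathbf M,Y_1\ra=O(1)+\int\frac{\xi^{3/2}}{(\xi+\eps)^4}\Big(\vartheta-\frac{\sqrt\eps}2\Big)\Big(\frac\pi2\vartheta+\frac\pi4+o(1)\Big)d\xi.
\]
Now $\int\xi^{3/2}(\xi+\eps)^{-4}d\xi=\frac\pi{16}\eps^{-3/2}$. As $0\le\vartheta\le\min(\xi,1)$, the terms containing $\vartheta$ are $O(\eps^{-1/2})$. Thus
\[
\la\mathbf M,Y_1\ra=-\frac{\pi^2}{128\,\eps}\,(1+o(1)).
\]
Fix $\eps$ for which this is negative, and add a small multiple of the identity to $(a_{jk})$. The matrix becomes positive definite, and the sign is preserved by dominated convergence.

Next take the direct sum with the scalar example $(a_{jk})=\operatorname{diag}(1,2\kappa^{-2},\kappa^{-4})$, $\mathbf c=c_3$, where $\kappa>0$. By scaling, this adds $C_1\kappa^2c_3^2$ to $\la\mathbf M,Y_1\ra$ and $C_2\kappa^3c_3^2$ to $\la\mathbf S,Y_1\ra$, with absolute constants $C_1,C_2>0$. So we can choose $\kappa$ and $c_3$ such that the resulting $3\times3$ example satisfies
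\[
\la\mathbf M,Y_1\ra=0,\qquad\la\mathbf S,Y_1\ra\ne0.
\]
By \eqref{ident}, also $\la\mathbf S,Y_0\ra=0$.

\step{III, reflection} Define an involution of $\RR^3$ by
\[
\Theta h=h-2\,\frac{\la\mathbf S,h\ra}{\la\mathbf S,Y_1\ra}\,Y_1.
\]
Then $\Theta Y_0=Y_0$ and $\Theta Y_1=-Y_1$. Moreover $\la\mathbf M,(I-\Theta)h\ra=\la\mathbf S,(I+\Theta)h\ra=0$ for all $h$. Put $\check\zeta(x,t)=\Theta\zeta(-x,t)$ and
\[
\fa(u,\zeta)=\fa_+(u,\zeta)+\fa_+(\check u,\check\zeta).
\]
The matrix of this form is as described in the theorem. Extend $v$ to $x<0$ by $v=\check v$. Then $v$ and $\partial_xv$ are continuous across $x=0$, so $v\in W^{2,2}_{loc}(\RR^2)$. For $\zeta\in C_0^\infty(\{t>0\})$, \eqref{green} gives $\fa(v,\zeta)=\fa_+(v,\zeta+\check\zeta)=0$. Thus $v$ is a solution in $\RR^2_+$ which vanishes for $t<0$.

\step{IV, failure of the estimate} For small $\tau>0$ let $g(x,t)=x^{1/2}\zeta_\tau(x)\zeta_0(t)\mathbf c$. Here $\zeta_\tau\ge0$ is smooth, is supported in $[\tau,\frac14]$, equals $1$ on $[2\tau,\frac18]$, and satisfies $|\zeta_\tau'|\le C/x$. The function $\zeta_0\in C_0^\infty(-\frac14,\frac14)$ equals $1$ near $0$. Then, using \eqref{source},
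\[
\|\nabla g(\cdot,0)\|_2^2\le C\log\frac1\tau,\qquad\fa(g,v)\ge c\log\frac1\tau.
\]
Let $u$ be the variational solution with data $g$. Take $\chi\in C_0^\infty(\{|X|<2\})$ equal to $1$ for $|X|\le1$. Since $\fa(u,\chi v)=0$ and $\fa(\chi(u-g),v)=0$,
\[
\fa(g,v)=\fa(\chi u,v)-\fa(u,\chi v).
\]
The right-hand side is a commutator, bounded by the $W^{2,2}$ norm of $u$ on the half-annulus $\{1<|X|<2,\ t>0\}$. The data of $u$ vanish for $|x|>\frac14$. By the Caccioppoli and Poincar\'e inequalities, this norm is at most
\[
C\|\nabla u\|_{L^2(\{|X|<3,\,t>0\})}\le C\|\widetilde N(\nabla u)\|_2.
\]
Therefore $\|\widetilde N(\nabla u)\|_2\ge c\,(\log\frac1\tau)^{1/2}\,\|\nabla g(\cdot,0)\|_2$. Letting $\tau\to0$ completes the proof.
\end{proof}

\end{document}
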